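\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\res}{S_{\mathrm{res}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bf Sample Size Thresholds for Global Maximum Likelihood Estimation in Gaussian AMP Chain Graph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian AMP chain graph models are fitted by alternating generalized least squares with iterative proportional fitting. This algorithm is known to approach roots of the likelihood equations. We determine how many observations are needed for it to find the global maximum with high probability, uniformly in the true parameter. For a chain component with $p$ vertices and $q$ parents, the root is unique once the sample size is of order $p(p+q)$. If the component is complete, as in seemingly unrelated regressions, order $p+q$ is enough. Both orders are optimal. From a suitable starting value, order $p^{1/3}(p+q)$ suffices for every graph, and for $p\asymp q$ this is optimal up to a logarithmic factor. We also prove asymptotic efficiency of the estimated regression coefficients in growing dimension, and show that a small deviance certifies uniqueness of the root.
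\end{abstract}

\section{Introduction}

Under the alternative Markov property (AMP) of Andersson et al.\ (2001), a Gaussian chain graph model is a system of block-regressions, one for each chain component. Zeros are prescribed both among the regression coefficients and in the inverse error covariance matrix. Drton \& Eichler (2006) fit these models by alternating generalized least squares with iterative proportional fitting. For a component with $p$ vertices and $q$ parents, and a sample of size $n\ge p+q$, they show that the accumulation points of the algorithm are roots of the likelihood equations. For a fixed graph and a consistent starting value, the root obtained is asymptotically normal and efficient. Their results do not say whether this root is the maximum likelihood estimate (MLE), and they leave this question open for their own data example.

The difficulty already arises for complete components. These give the seemingly unrelated regressions of Zellner (1962), for which the algorithm is that of Oberhofer \& Kmenta (1974). Drton \& Richardson (2004) showed that a bivariate model of this kind can have a multimodal likelihood, and that in this model the probability of multimodality vanishes as $n\to\infty$. Drton (2006) computes all roots for some further small models. Finite-sample analyses of related alternating schemes bound the estimation error of the iterates (Jain \& Tewari, 2015; Chen \& Banerjee, 2018; Lv et al., 2021) or assume a start near the optimum (Ha \& Barber, 2017). They do not count the roots. For linear covariance models, Zwiernik et al.\ (2017) obtain concavity on a region that contains the MLE with high probability when $n$ is a constant multiple of the dimension.

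One would like the existence condition $n\ge p+q$, up to an absolute constant, to guarantee that the algorithm finds the MLE. We prove this for complete components, disprove it for general ones, and find the orders that replace it.
\begin{center}
\begin{tabular}{llll}
\hline
Component & Start & Sufficient order of $n$ & Optimality\\
\hline
arbitrary & arbitrary & $p(p+q)$ (theorem \ref{t:gen}) & theorem \ref{t:low1}\\
complete & arbitrary & $p+q$ (theorem \ref{t:sur}) & no MLE if $n<p+q$\\
arbitrary & residual fit & $p^{1/3}(p+q)$ (theorem \ref{t:start}) & theorem \ref{t:low2} ($p\asymp q$, up to a log)\\
\hline
\end{tabular}
\end{center}
No assumption is made on the true parameter; in particular, no condition number enters. Section 2 recalls the models. Section 3 proves the positive results and extends asymptotic efficiency to growing dimension. Section 4 settles the data example of Drton \& Eichler and gives the lower bounds, and section 5 lists what remains open. An inequality for random matrices is proved in the Appendix.

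\section{Gaussian AMP chain graph models}

A chain graph has directed and undirected edges and no semi-directed cycles. Its chain components are the connected components of its undirected part. The Gaussian AMP model specifies, for each component $\tau$ with parent set $\pa(\tau)$, the block-regression
\[
X_\tau\mid X_{\pa(\tau)}\sim\mathcal N(BX_{\pa(\tau)},\Omega^{-1}).
\]
Here $B_{vu}=0$ unless $u\to v$ is an edge, and $\Omega$ is positive definite with $\Omega_{uv}=0$ for distinct non-adjacent $u,v\in\tau$. The likelihood and the parameter space factor over the components (Drton \& Eichler, 2006, \S2), so we fix one component and set $p=|\tau|$ and $q=|\pa(\tau)|$. If $q=0$ the log-likelihood is strictly concave, so we assume $q\ge1$. We write $\beta$ for the vector of free entries of $B$, and mark true values by a star.

The letters $c$ and $C$ denote positive absolute constants that may change from line to line. In hypotheses, $c$ is sufficiently small and $C$ sufficiently large. For matrices, $\|\cdot\|$ is the spectral norm, $\|\cdot\|_F$ is the norm of the trace inner product $\ip\cdot\cdot$, and $\|M\|_K=\|K^{1/2}M\|_F$. In section 3 we fix $t\ge1$ and put
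\[
\gamma=(p+q+t)/n .
\]
There, \emph{with high probability} means with probability at least $1-Ce^{-t}$. A union bound extends all statements to the whole graph.

\section{Maximum likelihood estimation}

\subsection{Likelihood equations}

Let $Y\in\R^{p\times n}$ and $X\in\R^{q\times n}$ hold the observations on $\tau$ and $\pa(\tau)$. We assume that their $p+q$ rows are linearly independent, which holds almost surely if $n\ge p+q$. Define
\[
S(\beta)=\tfrac1n(Y-BX)(Y-BX)',\qquad \res=\tfrac1nY\{I-X'(XX')^{-1}X\}Y'.
\]
The MLE minimizes $\tr\Omega S(\beta)-\log\det\Omega$. \emph{The algorithm} starts from a value of $\Omega$ and alternately minimizes this function over $\beta$ and over $\Omega$.

It is convenient to standardize. Condition on $X$, complete $U_1=X'(XX')^{-1/2}$ to an orthogonal matrix $(U_1,U_2)$, and set
\[
(W,Z)=n^{-1/2}\Omega^{*1/2}(Y-B^*X)(U_1,U_2),\qquad A=ZZ'.
\]
The matrices $W\in\R^{p\times q}$ and $Z\in\R^{p\times(n-q)}$ have independent $\mathcal N(0,1/n)$ entries. Replace the parameters by
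\[
K=\Omega^{*-1/2}\Omega\,\Omega^{*-1/2},\qquad D=W-\Omega^{*1/2}(B-B^*)(XX'/n)^{1/2}.
\]
Then $K$ ranges over the positive definite elements of a linear space $\cK$ that contains $I$, and $D$ ranges over $W+\cL$ for a linear space $\cL$. The matrices $\res$ and $S(\beta)$ become $A$ and $A+DD'$. Up to a constant, the function to be minimized is
\[
F(K,D)=\tr K(A+DD')-\log\det K ,
\]
and the likelihood equations are
\begin{equation}\label{e:lik}
KD\perp\cL,\qquad K^{-1}-A-DD'\perp\cK .
\end{equation}
We write $P$ and $P^\perp$ for the orthogonal projections onto $\cL$ and $\cL^\perp$. For invertible $L$, the substitution
\begin{equation}\label{e:inv}
(K,D,A,W)\mapsto(L'^{-1}KL^{-1},LD,LAL',LW),
\end{equation}
applied also to $\cK$ and $\cL$, changes $F$ by a constant. It preserves the roots, the algorithm, and the quantity
\[
\rho(K,D)=\|K^{1/2}D\|^2 .
\]

Since $A$ is positive definite, $F$ has compact sublevel sets. Every accumulation point of the algorithm is a root of \eqref{e:lik} (Drton \& Eichler, 2006, Proposition 1). Hence, \emph{if the sublevel set of the first iterate contains only one root, then this root is the unique MLE and the algorithm converges to it.} The following lemma allows us to count roots.

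\begin{lemma}\label{l:two}
Two distinct roots satisfy $\rho(K_0,D_0)+\rho(K_1,D_1)\ge1$.
\end{lemma}
\emph{Proof.} Put $H=K_1-K_0\in\cK$, $\Delta=D_1-D_0\in\cL$, $a_i=\|\Delta\|_{K_i}^2$ and $\rho_i=\rho(K_i,D_i)$. The second equation in \eqref{e:lik} gives
\begin{equation}\label{e:J}
J:=\|K_1^{-1/2}HK_0^{-1/2}\|_F^2=\ip H{K_0^{-1}-K_1^{-1}}=\ip H{D_0D_0'-D_1D_1'}.
\end{equation}
The first equation gives $\|D_0\|_{K_1}^2-\|D_1\|_{K_1}^2=a_1$, and likewise with the indices exchanged. Thus $J=a_0+a_1$, which is positive for distinct roots. It also gives
\[
a_1=-\ip{K_1D_0}\Delta=-\ip{HD_0}\Delta\le(J\rho_0a_1)^{1/2}.
\]
So $a_1\le\rho_0J$, and by symmetry $a_0\le\rho_1J$. Adding the two bounds proves the claim.
\bigskip

We use two standard facts repeatedly. An $L$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $x$ with probability at most $2e^{-x^2/2L^2}$. For $k\le l$, the singular values of a $k\times l$ standard Gaussian matrix lie within $\sqrt k+x$ of $\sqrt l$ with probability at least $1-2e^{-x^2/2}$ (Davidson \& Szarek, 2001). In particular, if $\gamma\le c$ then with high probability
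\begin{equation}\label{e:basic}
\|W\|\le C\sqrt\gamma,\qquad\|A-I\|\le C\sqrt\gamma\le\tfrac12 .
\end{equation}

\subsection{Uniqueness of the root in general chain graphs}

Let $s(\beta)$ be the smallest $s$ with $S(\beta)-\res\preceq sS(\beta)$. This is the largest squared canonical correlation between the residuals and the parents. The deviance of the block-regression at $(\beta,\Omega)$ is $n\{\tr\Omega S(\beta)-\log\det(\Omega\res)-p\}$.

\begin{theorem}\label{t:gen}
The likelihood equations have exactly one root, and the algorithm converges to the MLE from every starting value, in each of the following cases.
\begin{enumerate}
\item[(a)] For arbitrary data of full rank, if $s(\beta)<1/(2p)$ for some $\beta$.
\item[(b)] For arbitrary data of full rank, if the deviance at some parameter value is less than $n\log\{2p/(2p-1)\}$.
\item[(c)] With high probability under the model, if $n\ge Cp(p+q+t)$.
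\end{enumerate}
\end{theorem}
\emph{Proof.} (a) The standardization may be carried out with any parameter value in place of the true one. Using the given $\beta$, we have $WW'\preceq\frac s{1-s}A$ with $s=s(\beta)$. Let $(K,D)$ be a root. By \eqref{e:lik}, $D$ minimizes $\|\cdot\|_K$ over $W+\cL$, and $\tr KA+\|D\|_K^2=p$. Therefore
\[
\|D\|_K^2\le\|W\|_K^2\le\frac s{1-s}\tr KA=\frac s{1-s}\big(p-\|D\|_K^2\big).
\]
Hence $\rho(K,D)\le\|D\|_K^2\le sp<\frac12$ at every root, and lemma \ref{l:two} applies.

(b) The deviance is at least $n\log\{\det S(\beta)/\det\res\}\ge-n\log\{1-s(\beta)\}$, so (a) applies.

(c) By \eqref{e:basic}, $s(\beta^*)\le C\gamma<1/(2p)$.

\subsection{Complete chain components}

To remove the factor $p$ we need more than a bound on spectral norms. Call a matrix $\Gamma\in\cL^\perp$ \emph{$\delta$-diffuse} if
\[
|\ip\Gamma M|\le\delta\,(\rk M)^{1/2}\,\|P^\perp M\|_F\qquad\text{for all }M\in\R^{p\times q}.
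\]
Such a matrix has $\|\Gamma\|\le\delta$. Moreover, let $\Delta\in\cL$, let $\Pi$ be an orthogonal projection of rank $k$ in $\R^p$, and put $\bar\Pi=I-\Pi$. Since $P^\perp\Pi\Delta=-P^\perp\bar\Pi\Delta$,
\begin{equation}\label{e:split}
|\ip\Gamma{\bar\Pi\Delta}|=|\ip\Gamma{\Pi\Delta}|\le\delta\sqrt k\,\|\bar\Pi\Delta\|_F .
\end{equation}
The right-hand side does not depend on the size of $\Pi\Delta$, which is what lets us exclude distant roots. By proposition \ref{p:diff} in the Appendix, an odd, $C/\sqrt n$-Lipschitz, $\cL^\perp$-valued function of a standard Gaussian matrix is $C\sqrt\gamma$-diffuse with high probability. The use of oddness to centre an estimator in this model goes back to Kakwani (1967).

\begin{theorem}\label{t:sur}
Let $\tau$ be complete and $n\ge C(p+q+t)$. With high probability, the likelihood equations have exactly one root $(\hat K,\hat D)$, the algorithm converges to it from every starting value, and $\|\hat K-I\|+\|\hat D\|\le C\sqrt\gamma$.
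\end{theorem}
\emph{Proof.} Condition on a value of $Z$ for which $A$ satisfies \eqref{e:basic}, and apply \eqref{e:inv} with $L=A^{-1/2}$. Now $A=I$, and $W$ is a $2/\sqrt n$-Lipschitz linear function of a standard Gaussian matrix. The roots are the pairs with $D\in W+\cL$, $K=(I+DD')^{-1}$ and $KD\perp\cL$.

We first construct a small root. Let $h(D)=D-(I+DD')^{-1}D$. Its derivative in direction $\Delta$ is $(I-K)\Delta+K(\Delta D'+D\Delta')KD$. On the convex set $\{\|D\|\le\frac14\}$, the map $h$ is therefore $\frac3{16}$-Lipschitz in the Frobenius norm, and $\|h(D)\|\le\frac1{64}$. Let $\pi$ be the Frobenius projection onto this set, which is odd and $1$-Lipschitz. By the contraction principle, the equation
\[
D_0=P^\perp W+P\,h(\pi D_0)
\]
has a unique solution. It lies in $W+\cL$ and is an odd, $\frac{16}{13}$-Lipschitz function of $W$. Hence
\[
\Gamma=D_0-h(\pi D_0)=P^\perp\{W-h(\pi D_0)\}
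\]
is an odd, $2$-Lipschitz function of $W$ with values in $\cL^\perp$. With high probability it is $\delta$-diffuse with $\delta=C\sqrt\gamma\le\frac18$. Then $\|D_0\|\le\frac18+\frac1{64}<\frac14$, so $\pi D_0=D_0$ and $\Gamma=K_0D_0$ for $K_0=(I+D_0D_0')^{-1}$. Thus $(K_0,D_0)$ is a root, and $\|D_0\|\le2\delta$. Undoing \eqref{e:inv} gives the norm bound in the theorem.

Now let $(K,D)$ be any root and put $\Delta=D-D_0$. Let $\Pi$ project onto the eigenvectors of $DD'$ with eigenvalue greater than one. Write $k=\rk\Pi$ and $a=\|\bar\Pi\Delta\|_F$. Note that $\Pi$ commutes with $K$ and that $\|KD\|\le\frac12$. We bound the two terms in
\[
0=\ip{KD}\Delta=\ip{KD}{\Pi\Delta}+\ip{KD}{\bar\Pi\Delta}.
\]
We have $\ip{\Pi KD}D\ge k/2$, and $\Pi KD$ has nuclear norm at most $k/2$. As $\|D_0\|\le\frac14$, the first term is at least $3k/8$.

For the second term, write $KD=K\Delta+(K-K_0)D_0+\Gamma$. Here $\ip{K\Delta}{\bar\Pi\Delta}\ge a^2/2$, and $|\ip\Gamma{\bar\Pi\Delta}|\le a\sqrt k/4$ by \eqref{e:split}. Furthermore, $K_0-K=K(D\Delta'+\Delta D_0')K_0$. Since $\bar\Pi KDD'\Pi=0$,
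\[
\bar\Pi(K_0-K)=\big(\bar\Pi KD\Delta'\bar\Pi-\bar\Pi KDD_0'\Pi+K\bar\Pi\Delta D_0'\big)K_0 .
\]
The Frobenius norm of this matrix is at most $a/2+\sqrt k/8+a/4$. Collecting terms,
\[
0\ge\tfrac38k+\tfrac12a^2-\tfrac14a\sqrt k-\tfrac14a\big(\tfrac34a+\tfrac18\sqrt k\big)
=\tfrac38k-\tfrac9{32}a\sqrt k+\tfrac5{16}a^2 .
\]
This quadratic form in $(\sqrt k,a)$ is positive definite. So $k=a=0$ and $D=D_0$.
\bigskip

The order $p+q$ cannot be lowered for any complete component; compare Drton et al.\ (2019). If $n<p+q$, there is almost surely a relation $a'Y=b'X$ in which no entry of $a$ vanishes. Every parent has a child in $\tau$, so $b'=a'B$ for an admissible $B$. The likelihood is then unbounded along $\Omega=I+xaa'$ as $x\to\infty$.

\subsection{Starting from the unrestricted residuals}

For a general component, let $\tilde\Omega$ minimize $\tr\Omega\res-\log\det\Omega$ over the admissible $\Omega$. We call $\tilde\Omega$ the \emph{residual fit}. It is computed by regressing each variable on all of $\pa(\tau)$ and running iterative proportional fitting once.

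\begin{theorem}\label{t:start}
Let $n\ge Cp^{1/3}(p+q+t)$. With high probability, the MLE $(\hat K,\hat D)$ is unique and the algorithm started at $\tilde\Omega$ converges to it. If in addition $p\gamma^2\le1$, then on the same event $\|\hat K-I\|+\|\hat D\|\le C(\sqrt\gamma+\sqrt p\,\gamma)$.
\end{theorem}
\emph{Proof.} Let $E$ be the orthogonal projection of $A-I$ onto $\cK$. For a unit vector $u$,
\[
u'Eu=\ip M{A-\mathbb EA}-q/n,
\]
where $M$ is the projection of $uu'$ onto $\cK$, so that $\|M\|_F\le1$. Diagonalizing $M$ and applying Bernstein's inequality bounds the inner product by $C(\sqrt{x/n}+x/n)$ with probability at least $1-2e^{-x}$. Take $x=3p+t$ and a union bound over a $\frac14$-net of the sphere with at most $9^p$ points. This gives $\|E\|\le C\sqrt\gamma\le\frac12$ with high probability.

Condition on such a $Z$. We have $I-E\in\cK$ and $(I-E)^{-1}=I+E+E^2(I-E)^{-1}$. After applying \eqref{e:inv} with $L=(I-E)^{1/2}$, we therefore still have $I\in\cK$, and now
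\[
A-I+E^2\perp\cK .
\]
In these coordinates, $\Gamma=P^\perp W$ is $\delta$-diffuse with high probability, with $\delta=C\sqrt\gamma$.

For $K=I+H\in\cK$ with eigenvalues $\lambda_i>0$, put $\psi(K)=\sum_i(\lambda_i-1-\log\lambda_i)$. Then
\[
F(K,\Gamma)-F(I,\Gamma)=\psi(K)+\ip H{\Gamma\Gamma'-E^2}.
\]
Since $\lambda-1-\log\lambda\ge c\min\{|\lambda-1|,(\lambda-1)^2\}$ and $\gamma\le c$,
\begin{equation}\label{e:rem}
|\ip H{\Gamma\Gamma'}|+|\ip H{E^2}|\le C\gamma\sum_i|\lambda_i-1|\le\tfrac14\psi(K)+Cp\gamma^2 .
\end{equation}

Let $\Gamma+\Delta$ minimize $F(K,\cdot)$. The minimum equals $F(K,\Gamma)-\|\Delta\|_K^2$, and $\|\Delta\|_K^2=-\ip{K\Gamma}\Delta$. Let $\Pi$ project onto the eigenvectors of $K$ with $\lambda_i<\frac12$, and put $k=\rk\Pi$. Then
\[
k+\|\bar\Pi K^{-1/2}H\|_F^2=k+\sum_{\lambda_i\ge1/2}(\lambda_i-1)^2/\lambda_i\le C\psi(K).
\]
Using \eqref{e:split} for the last of the three terms below, we get
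\begin{align*}
\|\Delta\|_K^2&=-\ip{K\Gamma}{\Pi\Delta}-\ip{H\Gamma}{\bar\Pi\Delta}-\ip\Gamma{\bar\Pi\Delta}\\
&\le\delta\big(\sqrt k+\|\bar\Pi K^{-1/2}H\|_F+\sqrt{2k}\big)\|\Delta\|_K .
\end{align*}
Hence $\|\Delta\|_K^2\le C\gamma\psi(K)$. Together with \eqref{e:rem}, this shows that $\Phi(K)=\min_DF(K,D)-F(I,\Gamma)$ satisfies
\begin{equation}\label{e:Phi}
\tfrac12\psi(K)-Cp\gamma^2\le\Phi(K)\le2\psi(K)+Cp\gamma^2 .
\end{equation}

The starting value $\tilde K$ minimizes $\tr KA-\log\det K$. Comparison with $I$ gives $\psi(\tilde K)\le\ip{\tilde K-I}{E^2}$, and so $\psi(\tilde K)\le Cp\gamma^2$ by \eqref{e:rem}. By \eqref{e:Phi}, every root $(K,\Gamma+\Delta)$ in the sublevel set of the first iterate has $\psi(K)\le Cp\gamma^2$. As $\|K\|\le C\{1+\psi(K)\}$, such a root satisfies
\[
\rho(K,\Gamma+\Delta)\le2\|K\|\delta^2+2\|\Delta\|_K^2\le C(\gamma+p\gamma^3)<\tfrac12 .
\]
By lemma \ref{l:two} there is only one such root, which proves the first claim. If $p\gamma^2\le1$, the bound on $\psi$ keeps all $\lambda_i$ in $[c,C]$ and within $C\sqrt p\,\gamma$ of one. The bound on $\rho$ then gives $\|\hat D\|\le C\sqrt\gamma$. Undoing \eqref{e:inv} proves the second claim.

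\subsection{Asymptotic normality in growing dimension}

Let $\hat\beta$ be the MLE. Let $\beta^\circ$ be the generalized least squares estimator that uses the true $\Omega^*$. For a vector $a\ne0$, let $\sigma_a^2$ be the variance of $a'\beta^\circ$ given $X$. This is the Cram\'er--Rao bound for $a'\beta$ given $X$, and $a'(\beta^\circ-\beta^*)/\sigma_a$ is exactly standard normal.

\begin{theorem}\label{t:clt}
Put $\epsilon=\sqrt\gamma$ if $\tau$ is complete, and $\epsilon=\sqrt\gamma+\sqrt p\,\gamma$ otherwise. If $\epsilon\le c$, then for each $a\neq0$, with high probability,
\[
|a'(\hat\beta-\beta^\circ)|\le C\epsilon\sqrt t\,\sigma_a .
\]
Consequently, $a'(\hat\beta-\beta^*)/\sigma_a\to\mathcal N(0,1)$ in distribution along any sequence of graphs, parameters and vectors $a$ with $\sqrt p\,(p+q)/n\to0$. For complete components, $(p+q)/n\to0$ suffices.
\end{theorem}
\emph{Proof.} There is an $M\in\cL$ with $a'(\beta-\beta^*)=\ip M{W-D}$ for all $\beta$. The estimator $\beta^\circ$ corresponds to $D=P^\perp W$. So $\sigma_a=\|M\|_F/\sqrt n$ and $a'(\hat\beta-\beta^\circ)=-\ip M{\hat D}$.

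Fix $Z$. Let $\mathcal W$ be the set of $W$ for which the MLE is unique and $\|\hat K-I\|+\|\hat D\|\le C\epsilon$. This set is symmetric, and $\hat D$ is odd on it. By theorems \ref{t:sur} and \ref{t:start}, $W\in\mathcal W$ with high probability.

Take $W_0,W_1\in\mathcal W$ with MLEs $(K_i,D_i)$, and put $H=K_1-K_0$ and $\Delta=D_1-D_0$. Identity \eqref{e:J} remains valid because $A$ is the same for both. It gives $\|H\|_F\le C\epsilon\|\Delta\|_F$. Also
\[
0=P(K_1D_1-K_0D_0)=P\{\Delta+(K_1-I)\Delta+HD_0\},
\]
so $\|P\Delta\|_F\le C\epsilon\|\Delta\|_F$. As $P^\perp\Delta=P^\perp(W_1-W_0)$, it follows that $\|P\Delta\|_F\le C\epsilon\|W_1-W_0\|_F$.

Thus $\ip M{\hat D}$ is an odd, $C\epsilon\|M\|_F$-Lipschitz function on $\mathcal W$. Extend it to all $W$ with the same Lipschitz constant, and take the odd part of the extension. The result agrees with $\ip M{\hat D}$ on $\mathcal W$ and has mean zero. Gaussian concentration gives the bound. For the limit statement, let $t\to\infty$ slowly enough that $\epsilon\sqrt t\to0$.

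\section{Examples}

\subsection{University graduation rates}

Drton \& Eichler (2006, \S4) fit a chain graph with components $\tau_1,\tau_2,\tau_3$ to data on $n=159$ universities. The first component has no parents and the third is a single vertex, so each has a unique root. The component $\tau_2$ is a four-cycle with $\pa(\tau_2)=\tau_1$. The reported deviance of the whole model is $16.89$. It is a sum of three non-negative terms, one of which is the deviance of the block-regression for $\tau_2$. Since
\[
16.89<159\log(8/7)\approx21.23,
\]
theorem \ref{t:gen}(b) applies with $p=4$. The root they computed is therefore the only one, and it is the MLE.

\subsection{Multiple modes}

The order in theorem \ref{t:gen}(c) is optimal for all $p\ge C$ and $q\geq1$, even among decomposable components.

\begin{theorem}\label{t:low1}
Let $p\ge C$, $q\ge1$ and $p+q\le n\le cp(p+q)$. There are a chain graph, with a decomposable component having $p$ vertices and $q$ parents, and a distribution in its model with the following property. With probability at least $1-Ce^{-cp}$, the likelihood has a local maximum that is not global. Such a point is a fixed point of the algorithm.
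\end{theorem}
\emph{Proof.} Let $m=\lfloor(p-1)/3\rfloor$. The component consists of a clique of \emph{hubs} $0,\dots,m$ and of $p-m-1$ \emph{leaves}. Each leaf is adjacent to all hubs and to no other leaf. Each hub has all $q$ parents, and the leaves have none. The parent data $X$, the hub data $T\in\R^{(m+1)\times n}$ and the row vectors $\xi_j$ have independent standard normal entries. Leaf $j$ has data $Y_j=\alpha_j'T+\eta\xi_j$, where $\eta>0$ is chosen below. The vectors $\alpha_j$ are $e_k+e_0$ and $e_k-e_0$ for $k=1,\dots,m$, and $e_0$ for any remaining leaves. This distribution is in the model, with $B^*=0$.

Let $B$ denote the hub coefficients, put $R=T-BX$, and write $[R]$ for the row space of $R$. Minimizing over $\Omega$ leaves, up to a constant,
\[
f_\eta(B)=\log\det RR'+\sum_j\log\dist^2(Y_j,[R]).
\]
Local minima of $f_\eta$ give local maxima of the likelihood.

\emph{Reduction to one hub.} Fix $u\in\{\pm1\}^{m+1}$ with $u_0=1$. Exactly $m$ leaves have $\alpha_j'u=0$. Label them $k=1,\dots,m$, so that $\alpha_k=e_k-u_ke_0$, and let $r\ge m$ be the number of other leaves. Write $B=ub+\eta\tilde B$, where $b$ is a row vector and row $0$ of $\tilde B$ is zero. Note that
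\[
Y_j=\alpha_j'R+(\alpha_j'u)\,bX+\eta(\xi_j+\alpha_j'\tilde BX).
\]
Put $R_b=T-ubX$. As $\eta\to0$, the function $f_\eta-2m\log\eta$ converges, locally uniformly on $\{b\ne0\}$ and up to a constant, to
\[
g(b)+\sum_{k=1}^m\log\dist^2(\xi_k+\tilde B_kX,[R_b]),
\]
where $g(b)=\log\det R_bR_b'+r\log\dist^2(bX,[R_b])$. For fixed $b$, the sum has a unique minimizer $\tilde B$. Its minimum value does not depend on $b$, since $[R_b]+[X]=[T]+[X]$.

Suppose that $g$ has a strict local minimum at some $b\neq0$. Then so does the limit function. For all small $\eta$, the function $f_\eta$ therefore has a local minimum of value $2m\log\eta+O(1)$. This minimum is not global, because $f_\eta(0)=2(m+r)\log\eta+O(1)$.

\emph{A local minimum of $g$.} Let $\mathcal U=\{\alpha'T:\alpha\perp u\}$. Let $y$ and $z$ be the projections of the row $T_0$ and of $bX$ onto $\mathcal U^\perp$, both divided by the length of the first projection. As $b$ varies, $z$ runs bijectively through a $q$-dimensional space. Let $s_u<1$ be the squared length of the projection of $y$ onto this space. Put $x=1/|z|$ and $\theta=\ip yz/|z|\le\sqrt{s_u}$. As $[R_b]$ is the orthogonal sum of $\mathcal U$ and the line through $y-z$, we find, up to a constant,
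\[
g=r\log(1-\theta^2)-2\log x-(r-1)\log Q,\qquad Q=1-2x\theta+x^2\ge1-\theta^2 .
\]
Differentiation gives
\[
\frac{\partial g}{\partial x}=-\frac{2\{rx^2-(r+1)\theta x+1\}}{xQ},\qquad
\frac{\partial g}{\partial\theta}\le\frac{2\{(r-1)x-r\theta\}}{1-\theta^2}.
\]
Assume that $s_u>4r/(r+1)^2$ and set $\theta=\sqrt{s_u}$. The quadratic in the first formula has two positive zeros. The smaller zero $x_0$ is a strict local minimizer in $x$, and $x_0<\theta$. So $\partial g/\partial\theta<0$ near $(x_0,\sqrt{s_u})$. The maximal value $\theta=\sqrt{s_u}$ is attained in only one direction $z/|z|$. Hence $g$ has a strict local minimum.

\emph{Choice of $u$.} The vector $y$ is orthogonal to $\mathcal U$ and proportional to $u'(TT')^{-1}T$. So $s_u$ is the squared length of its projection onto $\mathcal U+[X]$. Projecting onto $[X]$ instead gives
\[
s_u\ge\frac{|u'N|^2}{u'(TT')^{-1}u},\qquad N=(TT')^{-1}TU_1 .
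\]
The matrix $TU_1$ is standard Gaussian, $n\ge2(m+1)$, and the first column $N_1$ of $N$ is spherically symmetric. With probability at least $1-Ce^{-cm}$, the eigenvalues of $TT'/n$ therefore lie in $[c,C]$, and
\[
\|N\|_F^2\ge cmq/n^2,\qquad\|N_1\|_1^2\ge cm|N_1|^2\ge cm^2/n^2 .
\]
Averaging over $u$ shows that $\max_u|u'N|^2\ge\|N\|_F^2$. Taking $u=\pm\operatorname{sign}N_1$ shows that $\max_u|u'N|^2\ge\|N_1\|_1^2$. Hence $\max_us_u\ge c(m+q)/n>4/r$.

On this event, which does not depend on $\eta$, a non-global local maximum exists for all sufficiently small $\eta$. By Fatou's lemma, a small deterministic $\eta$ gives the claim, after enlarging $C$.
\bigskip

The deterministic part of this proof also applies to a star, with $m=0$ and $r=p-1\geq2$. If the $\xi_j$ are chosen orthogonal to one another and to $T$ and $X$, then $s(0)=s_u$. So the bound $1/(2p)$ in theorem \ref{t:gen}(a) cannot be replaced by $4/p$.

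\subsection{Failure from a good starting value}

The exponent in theorem \ref{t:start} is optimal when $p\asymp q$. The example rests on a bias in many variance estimates, of the kind found by Neyman \& Scott (1948). A single missing edge concentrates this bias in one direction.

\begin{theorem}\label{t:low2}
Let $m\to\infty$ and $m\log m\le n\le cm^{4/3}(\log m)^{-1/3}$. There are chain graphs with $p=3m+4$ and $q=m$, and distributions in their models, for which the following holds with probability tending to one. If the algorithm is started at $\tilde\Omega$, or even at the true $\Omega^*$, then none of its accumulation points is an MLE.
\end{theorem}
\emph{Proof.} All random bounds below hold with probability tending to one.

\emph{An undirected graph with a badly scaled MLE.} Let $U$ consist of two vertices $1,2$ and three sets $Q,L_+,L_-$ of size $m$. Join all pairs in $\{1,2\}\cup Q$ except the pair $\{1,2\}$. Join each $j\in L_+$ to $\{1,2\}\cup Q$, and each $j\in L_-$ to $\{1,2\}$. Let the variables in $\{1,2\}\cup Q$ be independent standard normal. For $j\in L_\pm$, let $Y_j=\pm Y_1+Y_2+\xi_j$ with independent standard normal errors. Denote the covariance matrix by $\Sigma$. Since $|L_+|=|L_-|$, the $(1,2)$ entry of $\Sigma^{-1}$ vanishes, so the distribution is in the undirected model.

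Let $S=Y_UY_U'/n$, and let $\Lambda$ be the MLE of $\Sigma^{-1}$ in this undirected model. Then $\Lambda^{-1}$ agrees with $S$ on the diagonal and on the edges. Its $(1,2)$ entry is $S_{12}+\mu$ for some $\mu=O(1)$. Under $\Lambda^{-1}$, regress each $j\in L_\pm$ on its neighbours. Let $\theta_j\in\R^2$ be the coefficients of $(Y_1,Y_2)$, let $\sigma_j^2\le S_{jj}\le4$ be the residual variance, and let $r_j\in\R^U$ be the coefficient vector of the residual. Then
\begin{equation}\label{e:dec}
\Lambda=\Lambda_0+\sum_j\sigma_j^{-2}r_jr_j',
\end{equation}
where $\Lambda_0$ is the inverse of the $\{1,2\}\cup Q$ block of $\Lambda^{-1}$, padded with zeros.

Put $\nu=m/n=o(1)$ and $\zeta=(\log m/n)^{1/2}=o(\nu)$. Consider the covariance matrix of $(Y_1,Y_2,Y_j)$ under $\Lambda^{-1}$, conditionally on $Y_Q$ if $j\in L_+$ and unconditionally if $j\in L_-$. Apart from the shift $\mu$ in entry $(1,2)$, it is $1/n$ times a Wishart matrix with $n-m$ or $n$ degrees of freedom. Uniformly in $j$, it therefore equals $\kappa_\pm$ times the true covariance matrix, plus the shift, plus $O(\zeta)$. Here $\kappa_+=1-\nu$ and $\kappa_-=1$.

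Suppose that $|\mu|\le c_0\nu$ for a small constant $c_0$. Then $\theta_j=\theta_j^*+O(|\mu|+\zeta)$ with $\theta_j^*=(\pm1,1)'$, and $\sigma_j^2=\kappa_\pm+O(|\mu|+\zeta)$. The $(1,2)$ entry of \eqref{e:dec} becomes
\[
0=\frac m{1-\nu}-m+O\big(m(|\mu|+\zeta)\big),
\]
which is false for small $c_0$. So $|\mu|>c_0\nu$. The normal equations for $\theta_j$ give $|\mu|\le C|\theta_j-\theta_j^*|+C\zeta$. Hence $|\theta_j-\theta_j^*|\ge c\nu$ for all $j$. The entries of $\theta_j^*-\theta_j$ are $r_j'\Sigma e_1$ and $r_j'\Sigma e_2$, so \eqref{e:dec} yields
\[
(\Sigma\Lambda\Sigma)_{11}+(\Sigma\Lambda\Sigma)_{22}\ge cm\nu^2 .
\]
Since $\Sigma_{11}=\Sigma_{22}=1$ and $S\succeq\Sigma/4$, the matrix $N=n^{-1/2}\Lambda^{1/2}Y_U$ satisfies
\begin{equation}\label{e:N}
\|N\|^2\ge cm^3/n^2,\qquad\|N\|_F^2=\tr\Lambda S=3m+2 .
\end{equation}

\emph{The chain graph.} Add a vertex $0$ adjacent to all of $U$, and a vertex $0'$ adjacent only to $0$. Vertex $0$ has $m$ parents, and no other vertex has any. Let $X$, $Y_0$ and $\xi$ have independent standard normal entries, independent of $Y_U$. Let $Y_{0'}=Y_0+\eta\xi$ with $\eta=m^{-2}$. The singular values of the matrix with rows $Y_0,\xi,X$ lie in $[\sqrt n/2,2\sqrt n]$.

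For a row vector $b$ of coefficients of vertex $0$, put $r=Y_0-bX$ and $w=Y_Ur'/(\sqrt n|r|)$. Let $V(M)$ be the minimum of $\tr\Omega M-\log\det\Omega$ over the undirected model on $U$. As vertex $0$ is adjacent to all others, minimizing over the inverse covariance matrix leaves, up to a constant,
\[
f(b)=\log\det\mathrm{Gram}\big(r/\sqrt n,\,Y_{0'}/\sqrt n\big)+V(S-ww')-V(S).
\]
By the singular value bounds, the first term is $\log(\eta^2+|b|^2)+O(1)$. Put $\phi=w'\Lambda w=|Nr'|^2/|r|^2$. Then
\[
\log(1-\phi)\le V(S-ww')-V(S)\le-\phi .
\]
The upper bound follows by inserting $\Omega=\Lambda$. The lower bound, for $\phi<1$, follows by replacing $S$ with $\Lambda^{-1}$ and then minimizing over all positive definite $\Omega$.

By \eqref{e:N} and Markov's inequality, $|NY_0'|^2=o(n)$. So $\phi\le\frac12$ whenever $|b|\le1/m$, and
\begin{equation}\label{e:ball}
f(b)=\log(m^{-4}+|b|^2)+O(1)\qquad\text{for }|b|\le1/m .
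\end{equation}
On the other hand, let $v$ be a top right singular vector of $N$. It is independent of $X$, so $|Xv|^2\ge m/4$. For one of the two choices $b=\pm(Xv)'/|Xv|$ we have $|rv|\ge|Xv|$. Then $\phi\ge cm^4/n^3\ge5\log m$, and $f(b)\le-5\log m+O(1)$. Hence no MLE has $|b|\le1/m$.

\emph{The algorithm stays in this ball.} Let $\Omega$ be either starting value, with standardized form $K$. By \eqref{e:basic}, $WW'\preceq A$ and $\|W\|\le1$. Since $\tr\tilde KA=p$, we get $\|W\|_K^2\le p$ for both $K=\tilde K$ and $K=I$. The first least squares step therefore satisfies
\[
\Omega_{00}\,|bX|^2/n=\|W-D\|_K^2\le\|W\|_K^2\le p .
\]
Moreover, $1/\Omega_{00}$ is at most the variance of $Y_0-Y_{0'}$ under $\Omega^{-1}$. This variance is at most $4\eta^2$, because $\tilde\Omega^{-1}$ agrees with $\res$ on $\{0,0'\}$. So the first iterate has $|b|\le Cm^{-3/2}$. By \eqref{e:ball}, its value of $f$ is smaller than every value of $f$ on the sphere $|b|=1/m$.

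Each later step minimizes a convex function of $b$ that majorizes $f$ and equals $f$ at the current iterate. Along the segment to the next iterate, $f$ thus never exceeds its current value. The iterates cannot cross the sphere, which proves the theorem.

\section{Discussion}

For components with $p\asymp q\asymp d$, three sample sizes govern the algorithm. Order $d$ gives a unique root if the component is complete. Order $d^{4/3}$ lets the algorithm find the MLE for any graph, provided that it starts from the residual fit. Order $d^2$ makes the starting value irrelevant for any graph. In practice, one can start from the residual fit and then check the condition of theorem \ref{t:gen}(a) at the limit.

The proofs of theorems \ref{t:gen}--\ref{t:clt} use only that the constraints on $B$ and $\Omega$ are linear and that the errors are Gaussian. They therefore cover fixed designs and equality constraints within a component. In particular, theorem \ref{t:sur} holds for every Gaussian system of seemingly unrelated regressions with linear cross-equation restrictions, with $q$ the rank of the pooled design.

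The lower bounds concern worst-case graphs and use ill-conditioned parameters, and theorem \ref{t:low2} is a statement about this algorithm only. We have not closed the logarithmic gap between theorems \ref{t:start} and \ref{t:low2}, nor determined the threshold for the residual fit when $p$ and $q$ are of different orders. We also do not know whether the factor $\sqrt p$ in theorem \ref{t:clt} is needed.

\section*{Appendix: Diffuse random matrices}

We need the metric entropy of the normalized projections of low-rank matrices, uniformly in $\cL$. General bounds for polynomial images, such as those of Zhang \& Kileel (2023), contain the logarithm of the ambient dimension. We avoid this factor with the random separation argument of Dudley (1978), combined with the following theorem of Warren (1968). If $l\ge\nu$, then $l$ real polynomials of degree at most two in $\nu$ variables take at most $(8el/\nu)^\nu$ sign patterns in $\{\pm1\}^l$.

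\begin{proposition}\label{p:diff}
Let $\cL\subseteq\R^{p\times q}$ be a linear space. Let $\Gamma$ be an odd, $\sigma$-Lipschitz function of a standard Gaussian vector, with values in $\cL^\perp$. Then $\Gamma$ is $C\sigma\sqrt{p+q+t}$-diffuse with probability at least $1-2e^{-t}$.
\end{proposition}
\emph{Proof.} Fix $k\ge1$ and put $\nu=k(p+q)$. Let $T_k$ be the set of matrices of unit Frobenius norm of the form $P^\perp(UV')$, with $U\in\R^{p\times k}$ and $V\in\R^{q\times k}$.

Suppose that $M_1,\dots,M_N\in T_k$ are at mutual distance at least $\varepsilon$, where $\varepsilon\le1$. For a standard Gaussian matrix $\Xi$ and $i\ne j$, the signs of $\ip\Xi{M_i}$ and $\ip\Xi{M_j}$ differ with probability at least $\varepsilon/\pi$. Take $l=\lceil\nu+2\pi\varepsilon^{-1}\log N\rceil$ independent copies of $\Xi$. Since $\binom N2e^{-l\varepsilon/\pi}<1$, there is an outcome $\Xi_1,\dots,\Xi_l$ for which the $M_i$ have $N$ distinct sign patterns in $\{\pm1\}^l$. These are sign patterns of the $l$ quadratic polynomials $(U,V)\mapsto\ip{\Xi_j}{P^\perp(UV')}$. By Warren's theorem, $y=N^{1/\nu}$ satisfies
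\[
y\le8e\,(2+2\pi\varepsilon^{-1}\log y)\le C\varepsilon^{-1}\sqrt y .
\]
Hence $T_k$ has an $\varepsilon$-net with at most $(C/\varepsilon^2)^\nu$ points.

For each $M$, the variable $\ip\Gamma M$ has mean zero by oddness. By Gaussian concentration it is sub-Gaussian with parameter $\sigma\|M\|_F$. Dudley's entropy bound in its tail form (Vershynin, 2018, Theorem 8.1.6), applied to $T_k\cup\{0\}$, shows that with probability at least $1-2e^{-x^2}$,
\[
\sup_{M\in T_k}|\ip\Gamma M|\le C\sigma\Big\{\int_0^1\sqrt{\nu\log(C/\varepsilon^2)}\,d\varepsilon+x\Big\}\le C\sigma(\sqrt\nu+x).
\]
Take $x^2=k+t$ and sum the failure probabilities over $k$. The claim follows because $\ip\Gamma M=\ip\Gamma{P^\perp M}$.

\end{document}
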